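\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\val}{\operatorname{val}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Slater Winner Can Be Found in Time $O(1.73^n)$\\ in Every Proper Hereditary Class of Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Slater ranking of a tournament on $n$ candidates is a linear order that
disagrees with as few arcs as possible, and its top candidate is a Slater
winner. The complexity class of the winner problem is now known even for three
voters. Its worst-case running time, however, has remained the $2^n n^{O(1)}$
of a dynamic program from the 1960s.

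We show that forbidding any single subtournament removes this barrier. For
every fixed tournament $H$, a Slater ranking and all Slater winners of an
$H$-free tournament can be computed deterministically in time
$O(2^{(\omega/3+\varepsilon)n})$, where $\omega$ is the exponent of matrix
multiplication. This gives time $O(1.73^n)$, with a base that does not depend
on $H$. The algorithm also computes Kemeny rankings, provided that every set of
linearly many candidates can be ranked noticeably better than at random. For
this weighted problem, a smaller exponent would beat the bound of Williams for
\textsc{Max-Cut} on all graphs of sublinear degree. Tournaments with a
quasirandom part of linear size remain open.
\end{abstract}

\section{Introduction}

When voters compare candidates two at a time, the majority verdicts need not
fit together into a ranking. Two of the best-known remedies select the ranking
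that fits the verdicts best. The rule of Slater \cite{Slater} counts how many
majority verdicts a ranking overturns, while the rule of Kemeny \cite{Kemeny}
weighs each verdict by its margin. This paper is about the time needed to
evaluate these rules exactly.

The verdicts of an odd number of voters form a tournament on the $n$
candidates. A Slater ranking is a linear order that disagrees with the fewest
arcs of this tournament, so computing one is the same as solving
\textsc{Feedback Arc Set} in tournaments. A Slater winner is a candidate at the
top of some Slater ranking. Kemeny rankings and winners are defined in the same
way, with weighted arcs.

In terms of complexity classes these problems are well understood. Finding a
Slater ranking is NP-hard \cite{ACN,Alon,CTY,Conitzer}. Lampis \cite{Lampis}
proved that recognizing a Slater winner is $\Theta_2^p$-complete, already for
seven voters. Peters \cite{Peters} and Madarasi \cite{Madarasi} recently
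established NP-hardness for three voters, and the latter also proved
$\Theta_2^p$-completeness in that case.

Much less is known about running time. Dynamic programming over the subsets of
candidates takes time $2^n n^{O(1)}$ \cite{Lawler,RT}. To our knowledge this
has not been improved to $O(c^n)$ for any $c<2$, and the difficulty of doing so
for ordering problems has prompted work on exponential-time approximation
instead (see \cite{BFKKT,BFIS}). For tournaments there is a polynomial-time
approximation scheme \cite{KMS}. There are also exact algorithms with running
time $2^{O(\sqrt f)}n^{O(1)}$, where $f$ is the number of overturned arcs
\cite{Feige,KS}, but these beat $2^n$ only when $f$ is a small fraction of
$n^2$. Two recent preprints announce subexponential algorithms for
\textsc{3-SAT} \cite{ETH1,ETH2}, and follow-up work applies them to ordering
problems \cite{Ring,Ordering}. We know of no consequence of that work for the
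exact optimum of a tournament, which has quadratically many arcs.

Our main result goes below $2^n$ under \emph{every} nontrivial restriction that
survives the removal of candidates. A class of tournaments is hereditary if it
is closed under isomorphism and vertex deletion, and proper if it misses some
tournament. We show that in every proper hereditary class a Slater ranking and
all Slater winners can be computed in time $O(1.73^n)$
(Corollary~\ref{cor:hereditary}). The class affects only the hidden constant,
which is very large. The result covers the majority tournaments of any fixed
odd number of voters, and with them the hard instances of
\cite{Lampis,Madarasi}. It also covers far larger classes, such as the
tournaments that can be partitioned into $k$ transitive sets, in which all but
a $1/k$ fraction of the arcs may be arbitrary.

The algorithm needs only that every set of linearly many candidates has a
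ranking that is noticeably better than a random one, and under this condition
it also handles weights (Theorem~\ref{thm:main}). It rests on a structural fact
about optimal rankings. Group the candidates into types with the weak
regularity lemma, and cut an optimal ranking into many consecutive blocks. We
prove that, apart from a few exceptional candidates, \emph{each type is confined
to two blocks}. What remains is one binary choice per candidate, and these
choices can be optimized by the method that Williams \cite{Williams} introduced
for \textsc{Max-Cut}. Weak regularity was applied to ordering problems already
by Frieze and Kannan \cite{FK}, who obtained an additive error of
$\varepsilon n^2$. The two-block property is what allows us to use it in an
exact algorithm.

We then ask whether the appearance of \textsc{Max-Cut} is an artifact of the
method, and show that it is not (Theorem~\ref{thm:hard}). \textsc{Max-Cut} on
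$n$-vertex graphs of sublinear degree reduces to weighted instances that satisfy
our condition and have only $(1+\varepsilon)n$ candidates. Without weights, the
Gale--Berlekamp switching game, a dense bipartite form of \textsc{Max-Cut},
reduces with a linear number of vertices to tournaments that consist of three
transitive sets.

We do not break the $2^n$ barrier for all tournaments. What we show is that
the only remaining obstacle is a subtournament of linear size that is
quasirandom in the sense of Chung and Graham \cite{CG}, that is, one in which
every ranking overturns nearly half of the arcs.

\section{Definitions and Preliminaries}

We write $[k]=\{1,\ldots,k\}$. An \emph{instance} consists of a set $V$ of $n$
vertices and a nonzero integer matrix $W$ indexed by $V$, with
$W_{uv}=-W_{vu}$. We set $M=\max_{u,v}|W_{uv}|$ and
$W(X,Y)=\sum_{u\in X,v\in Y}W_{uv}$. The \emph{value} of a linear ordering
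$\prec$ of a set $X\subseteq V$ is
\[ \val(\prec)=\sum_{u\prec v}W_{uv}. \]
We denote by $g(X)$ the largest value of an ordering of $X$, and call an
ordering that attains it \emph{optimal}.

As in \cite{Lampis}, orderings list the candidates from worst to best. A
tournament is the instance with $W_{uv}=1$ whenever $v$ beats $u$. An ordering
that overturns $f$ arcs then has value $\binom n2-2f$, so the optimal orderings
of $V$ are the Slater rankings. If $W_{uv}$ is instead the margin by which the
voters prefer $v$ to $u$, they are the Kemeny rankings. In both cases a
\emph{winner} is a vertex that is last in some optimal ordering of $V$. The
classical dynamic program evaluates the recurrence
\begin{equation}\label{eq:dp}
g(\emptyset)=0,\qquad
g(X)=\max_{v\in X}\bigl(g(X\setminus\{v\})+W(X\setminus\{v\},\{v\})\bigr),
\end{equation}
and the winners are the vertices that attain the maximum for $X=V$.

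A new vertex can be put first or last in an ordering, and these two options
change the value by opposite amounts. Hence $g$ is nonnegative and monotone
under inclusion. It follows that $g(X\cup Y)\ge |W(X,Y)|$ for disjoint $X,Y$.

We say that an instance is \emph{$(\gamma,\delta)$-biased} if
\[ g(X)\ge\gamma M|X|^2\qquad\text{for all $X\subseteq V$ with $|X|\ge\delta n$.} \]
A tournament is \emph{$H$-free} if none of its subtournaments is isomorphic to
$H$. Every proper hereditary class consists of $H$-free tournaments for some
$H$. Such tournaments are biased. This follows from \cite{CG}, and we include a
direct proof by the greedy embedding argument of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lemma}\label{lem:hfree}
Let $H$ be a tournament on $h$ vertices. Suppose that $W$ has no zero outside
the diagonal and that the tournament given by its signs is $H$-free. Then every
$X\subseteq V$ with $|X|\ge h$ satisfies $g(X)\ge (4M)^{-2h}|X|^2/(8h^3)$.
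\end{lemma}

\begin{proof}
Let $[h]$ be the vertex set of $H$, and take disjoint sets
$C_1,\ldots,C_h\subseteq X$ of size at least $|X|/(2h)$. We try to embed $H$ in
$h$ steps. In step $i$, call $u\in C_i$ \emph{bad for $j>i$} if fewer than
$|C_j|/(4M)$ vertices of $C_j$ are joined to $u$ in the direction that $H$
prescribes for the pair $i,j$. If some $u\in C_i$ is bad for no $j$, we map $i$
to $u$ and keep in each later set only the vertices joined to $u$ in the
prescribed direction. All sets retain at least $(4M)^{-h}|X|/(2h)$ vertices.

Since there is no copy of $H$, some step $i$ fails. Then there are $j>i$ and a
set $U\subseteq C_i$ of at least $|C_i|/h$ vertices that are all bad for $j$.
The sums $W(\{u\},C_j)$ for $u\in U$ have the same sign, and absolute value at
least $(1-\frac1{4M}-\frac14)|C_j|\ge |C_j|/2$. Thus
$g(X)\ge|W(U,C_j)|\ge |C_i||C_j|/(2h)$, which gives the claim.
\end{proof}

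\subsection{Algorithmic tools}

For a real matrix $A$ indexed by $V$ and a partition $\mathcal P$ of $V$, let
$A^{\mathcal P}$ be the matrix obtained by replacing, for every two classes
$C,C'$ (possibly equal), all entries in $C\times C'$ by their average. We use
the weak regularity lemma of Frieze and Kannan \cite{FK}. Its deterministic
form follows from the approximation algorithm for the cut norm of Alon and Naor
\cite{AN}.

\begin{lemma}[\cite{FK,AN}]\label{lem:regular}
For every $\beta>0$ there are a constant $N$ and a deterministic
polynomial-time algorithm that, given a rational matrix
$A\in[-1,1]^{V\times V}$, finds a partition $\mathcal P$ of $V$ into at most
$N$ classes such that $|A(X,Y)-A^{\mathcal P}(X,Y)|\le\beta n^2$ for all
$X,Y\subseteq V$.
\end{lemma}

We also use the standard method for finding a heaviest triangle, on which the
algorithm of Williams \cite{Williams} is based. Throughout, $\omega<2.372$ is
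the exponent of matrix multiplication \cite{DWZ}.

\begin{lemma}\label{lem:triangle}
Let each of $b_0,b_1,b_2$ range over a set of size at most $R$, and let
$F_0,F_1,F_2$ be given tables of integers of absolute value at most $U$, where
$U\ge2$. A triple maximizing $F_0(b_1,b_2)+F_1(b_0,b_2)+F_2(b_0,b_1)$ can be
found in time $R^{\omega+o(1)}U^{O(1)}$.
\end{lemma}

\begin{proof}
Replace each entry $x$ of $F_0$ and $F_1$ by $(R+1)^{x+U}$, and multiply the
two integer matrices along the index $b_2$. The position of the leading digit
of entry $(b_0,b_1)$ of the product, in base $R+1$, reveals
$\max_{b_2}(F_0(b_1,b_2)+F_1(b_0,b_2))$. Add $F_2$, select the best pair
$(b_0,b_1)$, and then try all values of $b_2$.
\end{proof}

\section{The Algorithm}

The goal of this section is Theorem~\ref{thm:main}, which solves all biased
instances. The argument has five steps.

\begin{enumerate}

\item Take an optimal ordering, and let each vertex independently adopt the
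position of a random member of its regularity class. The resulting random
ordering is almost optimal in expectation.

\item The expected value is a quadratic function of the distributions of the
positions. Since we are almost at a maximum, this function is almost concave in
every direction in which we can move both ways. Its negative therefore behaves
like a squared Euclidean length.

\item Suppose that many vertices have substantial probability in each of three
given blocks. They can then move probability in two independent directions, and
the average weight between any two sets of such vertices becomes a difference of
two inner products. We find a large subset on which the vectors involved are
almost constant. On this subset the average weights are almost constant too.
Being skew-symmetric, they are almost zero, which contradicts the bias.

\item Hence, with little guessing, we can give every vertex a list of at most
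two blocks that contains its true block.

\item Blocks are small, so the best order inside a block can be looked up in a
table. We color the blocks with three colors. Every list misses a color, and
this turns the choice of blocks into a search for a heaviest triangle.

\end{enumerate}

We now fix the constants. Given $\gamma\in(0,1)$ and an integer $s\ge7$, let
\[
K=s^2,\qquad \eta=K^{-2},\qquad r=\lceil 3/\gamma\rceil,\qquad
\delta=K^{-4}(2r)^{-4r^2-1},\qquad J=\lceil 36r^2/(\eta\delta)^2\rceil .
\]
Until Theorem~\ref{thm:main} we consider a $(\gamma,\delta)$-biased instance
with $n\ge J$. In particular $n\ge K$ and $\delta n\ge1$. Let $A=W/M$, and let
$\mathcal P$ be the partition that Lemma~\ref{lem:regular} computes for $A$ and
$\beta=J^{-2}$.

For the analysis, fix an optimal ordering of $V$ and let $\pi(v)\in[n]$ be the
position of $v$ in it. Cut $[n]$ into $K$ intervals whose sizes differ by at
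most one. We call them \emph{blocks} and number them from left to right. The
\emph{true block} of $v$ is the one that contains $\pi(v)$.

A \emph{placement} is a family $\nu=(\nu_v)_{v\in V}$ of probability
distributions on $[n]$. Let $\mu$ be the placement in which $\mu_v$ is the
distribution of $\pi(u)$ for a uniformly random vertex $u$ in the class of $v$.
For vectors $\xi,\xi'\in\mathbb R^n$, and for arbitrary families $\nu,\nu'$ of
such vectors, define
\[
S(\xi,\xi')=\sum_{i,j\in[n]}\xi(i)\xi'(j)\sgn(j-i),\qquad
\ip{\nu}{\nu'}=-\frac12\sum_{u,v\in V}A_{uv}\,S(\nu_u,\nu'_v).
\]
Both $A$ and $S$ are skew-symmetric, so $\ip\cdot\cdot$ is a symmetric bilinear
form. It need not be positive semidefinite, but it nearly is in the directions
that matter.

\begin{lemma}\label{lem:concave}
If $\mu+\nu$ and $\mu-\nu$ are both placements, then $\ip\nu\nu\ge-2n^2/J$.
\end{lemma}

\begin{proof}
Given any placement $\mu'$, draw the position of each $v$ independently from
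$\mu'_v$ and break ties uniformly at random. The expected value of the resulting
ordering is $-M\ip{\mu'}{\mu'}$. Therefore $\ip{\mu'}{\mu'}\ge-g(V)/M$.

For $\mu$ this is almost an equality. If $u$ and $v$ lie in classes $C$ and
$C'$, then $S(\mu_u,\mu_v)$ is the average of $\sgn(\pi(v')-\pi(u'))$ over
$(u',v')\in C\times C'$. Consequently
\[
\ip\mu\mu=-\sum_{\pi(u)<\pi(v)}A^{\mathcal P}_{uv}
=-\frac{g(V)}M+\sum_{\pi(u)<\pi(v)}(A-A^{\mathcal P})_{uv}.
\]
To bound the last sum, cut the ordering into $J$ intervals whose sizes differ by
at most one. At most $n^2/(2J)$ pairs lie inside an interval, and each
contributes at most $2$. The other pairs form $J-1$ products of an interval with
the set of all later vertices, and each product contributes at most
$\beta n^2$. So $\ip\mu\mu\le-g(V)/M+2n^2/J$. The lemma now follows from
\[ 2\ip\nu\nu=\ip{\mu+\nu}{\mu+\nu}+\ip{\mu-\nu}{\mu-\nu}-2\ip\mu\mu. \qedhere \]
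\end{proof}

Call a block $I$ \emph{relevant} for $v$ if $\mu_v(I)\ge\eta$. This depends only
on the class of $v$. The next lemma is the only place where the bias is used.

\begin{lemma}\label{lem:three}
For any three distinct blocks, fewer than $n/K^4$ vertices have all three as
relevant blocks.
\end{lemma}

\begin{proof}
Let the blocks be $I_1,I_2,I_3$ from left to right, let $X$ be the set of
vertices for which all three are relevant, and suppose that $|X|\ge n/K^4$. For
$v\in X$ let $\mu_v^\ell$ be $\mu_v$ conditioned on $I_\ell$. With each nonempty
$Y\subseteq X$ we associate two families $a_Y$ and $b_Y$. They are zero outside
$Y$, and for $v\in Y$ they are given by
\[
(a_Y)_v=\frac{\mu_v^1-\mu_v^2}{|Y|},\qquad
(b_Y)_v=\frac{\mu_v^3-\mu_v^2}{|Y|}.
\]
We establish three properties of these families.

Fix $u,v\in X$ and write $S_{k\ell}=S(\mu_u^k,\mu_v^\ell)$. We have
$S_{k\ell}=1$ for $k<\ell$, $S_{k\ell}=-1$ for $k>\ell$, and
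$|S_{\ell\ell}|\le1$. Expanding gives
\begin{align*}
S(\mu_u^1-\mu_u^2,\mu_v^1-\mu_v^2)&=S_{11}+S_{22}, &
S(\mu_u^1-\mu_u^2,\mu_v^3-\mu_v^2)&=S_{22}-1,\\
S(\mu_u^3-\mu_u^2,\mu_v^3-\mu_v^2)&=S_{33}+S_{22}, &
S(\mu_u^3-\mu_u^2,\mu_v^1-\mu_v^2)&=S_{22}+1.
\end{align*}
The left column shows that
\begin{equation}\label{eq:bounded}
|\ip{a_Y}{a_Y}|\le1\qquad\text{and}\qquad|\ip{b_Y}{b_Y}|\le1 .
\end{equation}
Subtracting the two identities in the right column eliminates $S_{22}$. Hence,
for all nonempty $Y,Z\subseteq X$,
\begin{equation}\label{eq:density}
d(Y,Z):=\frac{A(Y,Z)}{|Y||Z|}=\ip{a_Y}{b_Z}-\ip{b_Y}{a_Z}.
\end{equation}

For the third property, call $\nu$ \emph{short} if it is a linear combination of
families $a_Y$ and $b_Y$, for sets $Y$ of size at least $\delta n$, whose
coefficients have absolute values summing to at most $3$. Such a $\nu$ vanishes
outside $X$. For $v\in X$ it has the form
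$\nu_v=\sum_\ell c_\ell\mu_v^\ell$ with $\sum_\ell c_\ell=0$ and
$|c_\ell|\le3/(\delta n)$. As
$\mu_v\ge\eta(\mu_v^1+\mu_v^2+\mu_v^3)$ pointwise, both families
$\mu\pm(\eta\delta n/3)\nu$ are placements. By Lemma~\ref{lem:concave},
\begin{equation}\label{eq:psd}
\ip\nu\nu\ge-\frac{18}{J(\eta\delta)^2}\ge-\frac1{2r^2}
\qquad\text{for every short $\nu$.}
\end{equation}

We now look for a subset on which $a$ and $b$ are almost constant. Define the
\emph{energy} $e(Y)=\ip{a_Y}{a_Y}+\ip{b_Y}{b_Y}$. Start with $Y=X$. As long as
$Y$ has a subset $Y'$ with $|Y'|\ge|Y|/(2r)$ and $e(Y')>e(Y)+1/r^2$, replace $Y$
by $Y'$. By (\ref{eq:bounded}) the energy stays in $[-2,2]$, so there are at most
$4r^2$ replacements. The final set $Y$ thus has size at least $2r\delta n$.

Cut an optimal ordering of $Y$ into intervals $Y_1,\ldots,Y_r$ whose sizes
differ by at most one. Each has size at least $|Y|/(2r)\ge\delta n$. Put
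\[
p_i=\frac{|Y_i|}{|Y|},\qquad x_i=a_{Y_i}-a_Y,\qquad y_i=b_{Y_i}-b_Y,\qquad
D_i=\ip{x_i}{x_i}+\ip{y_i}{y_i}.
\]
Since $a_Y=\sum_ip_ia_{Y_i}$ and $b_Y=\sum_ip_ib_{Y_i}$, bilinearity and the
choice of $Y$ yield
\begin{equation}\label{eq:variance}
\sum_ip_iD_i=\sum_ip_i\,e(Y_i)-e(Y)\le\frac1{r^2}.
\end{equation}
By (\ref{eq:density}) and the symmetry of the form, for all $i,j\in[r]$,
\[
d(Y_i,Y_j)=\ip{x_i}{b_{Y_j}}+\ip{y_j}{a_Y}-\ip{y_i}{a_{Y_j}}-\ip{x_j}{b_Y}.
\]
Let $\ip xz$ be any of these four terms. Both families $x\pm z/r$ are short, and
$\ip zz\le1$. Applying (\ref{eq:psd}) to them gives
$|\ip xz|\le\frac r2\ip xx+\frac3{4r}$. It follows that
$|d(Y_i,Y_j)|\le\frac r2(D_i+D_j)+\frac3r$, and by (\ref{eq:variance})
\[
\sum_{i<j}p_ip_j|d(Y_i,Y_j)|\le\frac12\sum_{i,j}p_ip_j|d(Y_i,Y_j)|\le\frac2r.
\]
At most $|Y|^2/(2r)$ pairs lie inside the intervals $Y_i$. Therefore
\[
\frac{g(Y)}{M|Y|^2}\le\frac1{2r}+\frac2r<\gamma .
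\]
As $|Y|\ge\delta n$, this contradicts the bias of the instance.
\end{proof}

A \emph{plan} gives every vertex a list of one or two blocks, in such a way that
each block occurs in at most $7n/s$ lists. A plan is \emph{correct} if the list
of every vertex contains its true block. In the following running times, the
constants hidden in the exponent of $2$ are absolute, while constant and
polynomial factors may depend on $\gamma$ and $s$.

\begin{lemma}\label{lem:plans}
In time $2^{O(n\log s/s)}(Mn)^{O(1)}$ we can generate a collection of plans that
contains a correct one.
\end{lemma}

\begin{proof}
Call a vertex \emph{good} if it has at most two relevant blocks and its true
block is one of them. By Lemma~\ref{lem:three}, at most
$\binom K3n/K^4\le n/K$ vertices have three or more relevant blocks. A block
that is not relevant for a class $C$ is the true block of fewer than $\eta|C|$
of its members. So at most $K\eta n=n/K$ vertices have a true block that is not
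relevant for them. Altogether, all but $2n/K$ vertices are good.

Call a block \emph{crowded} if it is relevant for more than $n/s$ good vertices.
There are at most $2s$ crowded blocks, each of size at most $2n/K$. Let $Z$
consist of the vertices that are not good and the vertices whose true block is
crowded. Then $|Z|\le2n/K+4n/s\le6n/s$.

Give each vertex of $Z$ the list consisting of its true block. Give every other
vertex the list of its relevant blocks that are not crowded. Each list contains
the true block and has size at most two, and each block occurs in at most
$n/s+|Z|\le7n/s$ lists. This is a correct plan, and outside $Z$ its lists depend
only on the class.

The algorithm computes $\mathcal P$. It then tries every set $Z$ of at most
$6n/s$ vertices, every choice of one block for each vertex of $Z$, and every
choice of a list for each class, and it keeps the outcomes that are plans. The
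number of trials is at most $(es/6)^{6n/s}K^{6n/s}K^{2N}$, where $N$ is the
constant of Lemma~\ref{lem:regular}.
\end{proof}

From here on all computations are exact.

\begin{lemma}\label{lem:solve}
Given a plan, we can compute in time
$2^{(\omega/3+O(1/\sqrt s))n}(Mn)^{O(1)}$ an ordering of $V$ that is optimal if
the plan is correct.
\end{lemma}

\begin{proof}
Let $b\colon V\to[K]$ choose a block from the list of each vertex, and define
\[ F(b)=\sum_{i\in[K]}g(b^{-1}(i))+\sum_{b(u)<b(v)}W_{uv}. \]
This is the value of the ordering that concatenates optimal orderings of the
sets $b^{-1}(1),\ldots,b^{-1}(K)$. Hence $F(b)\le g(V)$, with equality when $b$
chooses the true blocks, and it suffices to maximize $F$. Each set $b^{-1}(i)$
has at most $7n/s$ elements. Using (\ref{eq:dp}), we tabulate $g$ and an optimal
ordering for all sets of at most this size in time
$2^{O(n\log s/s)}(Mn)^{O(1)}$.

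Vertices with a list of size one involve no choice. We split the others into
three groups, indexed by $\mathbb Z_3$, by means of a coloring of the blocks with
$\mathbb Z_3$. If the two blocks in the list of $v$ have different colors, then
$v$ joins the group of the third color. If both have color $c$, then $v$ joins
group $c+1$. Thus no vertex of group $c$ has a block of color $c$ in its list.

We claim that some coloring makes all groups have size at most
$n/3+4n/\sqrt s$. Under a uniformly random coloring the group of each vertex is
uniform, and two vertices with disjoint lists have independent groups. A list
meets at most $14n/s$ lists, so the size of a group has variance at most
$\frac14\cdot14n^2/s$. By Chebyshev's inequality, a given group is too large
with probability at most $14/64<1/3$. This proves the claim, and we find such a
coloring by trying all $3^K$ of them.

Let $b_c$ be the restriction of $b$ to group $c$. If block $i$ has color $c$,
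the term $g(b^{-1}(i))$ does not depend on $b_c$. The contribution of a pair of
vertices to the second sum in $F$ also depends on at most two of $b_0,b_1,b_2$.
We can therefore distribute the terms so that
\[ F(b)=F_0(b_1,b_2)+F_1(b_0,b_2)+F_2(b_0,b_1). \]
Each entry of these three tables has absolute value at most $Mn^2$ and can be
computed in polynomial time from the table for $g$. It remains to apply
Lemma~\ref{lem:triangle} with $R=\lceil 2^{n/3+4n/\sqrt s}\rceil$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $\gamma,\varepsilon\in(0,1)$ there are $\delta_0>0$ and a deterministic
algorithm with running time $2^{(\omega/3+\varepsilon)n}(Mn)^{O(1)}$ that
computes an optimal ordering and all winners of any
$(\gamma,\delta_0)$-biased instance.
\end{theorem}

\begin{proof}
Choose $s$ large enough in terms of $\varepsilon$, define the other constants as
above, and let $\delta_0=\delta/2$. If $n\le J$, use (\ref{eq:dp}). Otherwise
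apply Lemma~\ref{lem:solve} to every plan generated by Lemma~\ref{lem:plans} and
keep the best ordering found. One of the plans is correct, so this ordering is
optimal. The total time is $2^{(\omega/3+O(1/\sqrt s))n}(Mn)^{O(1)}$.

Deleting one vertex leaves a $(\gamma,\delta)$-biased instance, because
$\delta(n-1)\ge\delta_0n$ and the largest entry does not grow. We can thus
compute $g(V\setminus\{v\})$ for every $v$ in the same way, and read off the
winners from (\ref{eq:dp}).
\end{proof}

For tournaments we obtain the result in the title, in a form that even tolerates
a small fraction of arbitrary arcs.

\begin{corollary}\label{cor:hereditary}
For every tournament $H$ and every $\varepsilon>0$ there is $\zeta>0$ with the
following property. If a tournament on $n$ vertices is $H$-free, or can be made
so by reversing at most $\zeta n^2$ arcs, then a Slater ranking and all Slater
winners can be computed deterministically in time
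$O(2^{(\omega/3+\varepsilon)n})$. In particular, time $O(1.73^n)$ suffices in
every proper hereditary class.
\end{corollary}

\begin{proof}
We may assume $\varepsilon<1$. Let $H$ have $h$ vertices, set
$\gamma=16^{-h}/(16h^3)$, take $\delta_0$ from Theorem~\ref{thm:main} for
$\gamma$ and $\varepsilon/2$, and let $\zeta=\gamma\delta_0^2/2$. Tournaments
with $\delta_0n<h$ have bounded size. In all others, let $|X|\ge\delta_0n$. By
Lemma~\ref{lem:hfree} we have $g(X)\ge2\gamma|X|^2$ after the reversals, and the
reversals change $g(X)$ by at most $2\zeta n^2\le\gamma|X|^2$. So the given
tournament is $(\gamma,\delta_0)$-biased. The last sentence holds because
$2^{\omega/3}<1.73$.
\end{proof}

The same time bound holds for the Kemeny rule whenever the margins are nonzero
and bounded by a constant and the majority tournament is $H$-free, again by
Lemma~\ref{lem:hfree}. This includes every fixed odd number $k$ of voters.
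Indeed, $(h!)^k<2^{\binom h2}$ for large $h$, so some tournament on $h$ vertices
is not the majority tournament of any $k$ voters.

\section{Hardness for Biased Instances}

Our algorithm ends with a problem that resembles \textsc{Max-Cut}, in which each
vertex chooses one of two places. In this section we show that such problems do
occur inside biased instances. As in the reductions of Conitzer \cite{Conitzer}
and Lampis \cite{Lampis}, we use a rigid frame into which the other vertices are
inserted. Our frame is a single transitive sequence of \emph{markers}, shared by
all other vertices, and this keeps it small.

Let $Q$ be a set of vertices with a skew-symmetric integer matrix $W$ whose
entries have absolute value at most $w$. Let $D,t,k,m,M$ be positive integers
with $t\le D$. Suppose that each $v\in Q$ has a \emph{left slot} $p_v\in[D]$, a
\emph{right slot} $q_v\in[D]$, and an even integer $\lambda_v$ with
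$|\lambda_v|\le2mD$. We require the following.

\begin{enumerate}

\item[(i)] On each side, distinct slots differ by at least $t$, each slot
belongs to at most $k$ vertices, and $W_{uv}=0$ whenever $u$ and $v$ share a
slot.

\item[(ii)] We have $mt\ge8kw$ and $4MD\ge m|Q|$.

\end{enumerate}

For $x\in\{0,1\}^Q$, let $\prec_x$ list the vertices with $x_v=0$ by increasing
$p_v$, followed by those with $x_v=1$ by increasing $q_v$. By (i), ties do not
affect its value.

\begin{lemma}\label{lem:markers}
Under these assumptions we can add, in time polynomial in the size of the
resulting instance, $68D$ markers so that the optimal value becomes
\[ C+\max_{x\in\{0,1\}^Q}\Bigl(\val(\prec_x)+\sum_{v\in Q}\lambda_vx_v\Bigr) \]
for a known number $C$. The markers form a transitive sequence with all weights
equal to $M$, and the weights between markers and $Q$ have absolute value at most
$m$. If $m=1$ and $\lambda_v/2+p_v+q_v-D$ is even for all $v$, the latter
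weights can be chosen in $\{-1,1\}$.
\end{lemma}

\begin{proof}
The markers are the integers $1,\ldots,68D$, with $W_{zz'}=M$ for $z<z'$. We
divide them into a left zone $[1,33D]$, a middle zone $(33D,35D]$ and a right
zone $(35D,68D]$. For $v\in Q$ write $q'_v=67D+q_v$ and set
\[
W_{zv}=\begin{cases}
m & \text{if } z\le p_v \text{ or } 35D<z\le q'_v,\\
-m & \text{if } p_v<z\le33D \text{ or } z>q'_v.
\end{cases}
\]
In the middle zone choose $2D$ integer weights $W_{zv}\in[-m,m]$ with sum
$\lambda_v/2-m(p_v+q_v-D)$. This is possible because that number has absolute
value at most $2mD$. If $m=1$ and the number is even, weights $\pm1$ suffice.

If $P$ is the set of markers that precede $v$, the pairs formed by $v$ and a
marker contribute $\varphi_v(P)=2\sum_{z\in P}W_{zv}$ plus a constant. Our choice
ensures that $\varphi_v([q'_v])-\varphi_v([p_v])=\lambda_v$. Call an ordering
\emph{canonical} if the markers are in increasing order and each $v\in Q$ is
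preceded by exactly $p_v$ or exactly $q'_v$ markers. Canonical orderings have the
values displayed in the statement. It remains to show that an arbitrary ordering
is no better than some canonical one.

Let the given ordering have $I$ inverted pairs of markers, and let $P_v$ be the
set of markers that precede $v$. We claim that for each $v\in Q$ there is
$c_v\in\{p_v,q'_v\}$ such that, with $d_v=|P_v\mathbin{\triangle}[c_v]|$,
\begin{equation}\label{eq:pin}
\varphi_v(P_v)\le\varphi_v([c_v])-md_v+\frac{mI}{2D}.
\end{equation}
Let $a$ be the number of markers of the left zone outside $P_v$, and $b$ the
number of markers of the right zone in $P_v$. Then $I\ge ab$.

Suppose that $b\le a$. Take $c_v=p_v$, and let $e$ be the number of markers of
$P_v$ outside the left zone. Every element of the symmetric difference in the
left zone lowers $\varphi_v$ by $2m$, and each of the other $e$ elements raises
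it by at most $2m$. So
$\varphi_v(P_v)\le\varphi_v([c_v])-2md_v+4me$, and it suffices to show that
$e\le d_v/4+I/(8D)$. If $a\ge16D$, this follows from $I\ge ae$. If $a<16D$, then
more than $16D$ markers of $(p_v,33D]$ lie in $P_v$, so $d_v>16D$. Using
$b^2\le I$ we get
\[ e\le2D+b\le4D+\frac{b^2}{8D}\le\frac{d_v}4+\frac I{8D}. \]
If $a<b$, take $c_v=q'_v$, let $e$ be the number of markers of $[1,35D]$ outside
$P_v$, and repeat the argument with the roles of $a$ and $b$ exchanged. This
proves (\ref{eq:pin}).

Now pass to a canonical ordering in which each $v$ is preceded by $c_v$ markers.
The pairs of markers gain $2MI$. By (\ref{eq:pin}) and (ii), the pairs that
involve a marker gain at least $m\sum_vd_v$ in total.

A pair $u,v\in Q$ changes its contribution only if, say, $c_u<c_v$ while $v$
preceded $u$ in the given ordering. Then $P_v\subseteq P_u$, so every marker in
$(c_u,c_v]$ lies in $P_u$ or outside $P_v$. Hence $c_v-c_u\le d_u+d_v$. Charge
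the pair to its member with the larger value of $d$, breaking ties arbitrarily.
By (i), a vertex $v$ is charged at most $4kd_v/t$ times. Each charged pair loses
at most $2w$, so the total loss is at most $(8kw/t)\sum_vd_v$. By (ii), this does
not exceed the gain.
\end{proof}

In the \emph{Gale--Berlekamp switching game} we are given a matrix
$B\in\{-1,1\}^{n\times n}$ and must maximize $\sum_{i,j}B_{ij}y_iy'_j$ over
$y,y'\in\{-1,1\}^n$. The problem is NP-hard \cite{RV}. Its objective has $n^2$
terms, and we know of no algorithm that solves it in time $2^{o(n)}$, even one
that relies on \cite{ETH1,ETH2}.

\begin{theorem}\label{thm:hard}
The following reductions can be carried out in polynomial time.
\begin{enumerate}
\item[(a)] The Gale--Berlekamp switching game on an $n\times n$ matrix reduces to
finding a Slater ranking of a tournament with $O(n)$ vertices that can be
partitioned into three transitive sets.
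\item[(b)] Fix $k\ge4$ and let $\gamma=1/(32k^2(k+1)^2)$. \textsc{Max-Cut} on a
graph with $n$ vertices and maximum degree less than $n/k$ reduces to
polynomially many instances with at most $(1+68/k)(n+k)$ vertices and $M=8k^2$.
For each fixed $\delta>0$ and all large $n$, these instances are
$(\gamma,\delta)$-biased.
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts use Lemma~\ref{lem:markers}. Note first that a pair with $p_u<p_v$
contributes to $\val(\prec_x)$ the amount
\begin{equation}\label{eq:pair}
W_{uv}(1-2x_u+2x_ux_v)\ \text{ if $q_u<q_v$},\qquad
W_{uv}(1-2x_u)\ \text{ if $q_u>q_v$}.
\end{equation}

For (a) we may assume that $n$ is even, since duplicating all rows and columns
multiplies the optimum by $4$. Let $Q=\{u_1,\ldots,u_n,v_1,\ldots,v_n\}$, with
$W_{u_iu_j}=W_{v_iv_j}=1$ for $i<j$, and $W_{u_iv_j}=B_{ij}$ for all $i,j$. Take
$D=18n$, $t=8$ and $k=w=m=M=1$. Define
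\begin{align*}
\lambda_{u_i}&=2(n-i)+\textstyle\sum_jB_{ij}, & p_{u_i}&\in\{9i-1,\,9i\}, &
q_{u_i}&=9(n+1-i),\\
\lambda_{v_j}&=2(n-j)-\textstyle\sum_iB_{ij}, & p_{v_j}&\in\{9(n+j)-1,\,9(n+j)\}, &
q_{v_j}&=9(2n+1-j).
\end{align*}
The numbers $\lambda$ are even and have absolute value at most $3n$. We choose
each left slot so that the parity condition of Lemma~\ref{lem:markers} holds.
The lemma then produces a tournament in which the markers, the $u_i$ and the
$v_j$ form three transitive sets. The pairs $u_i,v_j$ fall under the first case
of (\ref{eq:pair}), and all other pairs of $Q$ fall under the second. Summing
their contributions, we find that $\val(\prec_x)+\sum_v\lambda_vx_v$ equals a
known constant plus
\[ \frac12\sum_{i,j}B_{ij}(2x_{u_i}-1)(2x_{v_j}-1). \]
The optimal value of the tournament therefore determines that of the game.

For (b), add isolated vertices until the graph $(Q,E)$ has $kD$ vertices for an
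integer $D$. Its maximum degree is less than $D$. By the Hajnal--Szemer\'edi
theorem, $Q$ can be partitioned into $D$ independent sets of size $k$, and such a
partition can be found in polynomial time \cite{KKMS}. Let $p_v=q_v$ be the index
of the set that contains $v$. Also partition $Q$ into $k$ \emph{tracks}
$Q_1,\ldots,Q_k$, each containing one vertex of every independent set. Vertices
that share a slot get weight $0$. For $p_u<p_v$ set
\[
W_{uv}=-2\cdot\mathbf 1[uv\in E]-2\cdot\mathbf 1[\text{$u$ and $v$ are in the same track}].
\]
Conditions (i) and (ii) hold with $t=1$, $w=4$, $m=32k$ and $M=8k^2$.

We build one instance for each vector $(n_1,\ldots,n_k)\in\{0,\ldots,D\}^k$. For
$u\in Q_c$ let
\[ \lambda_u=2\deg(u)+4n_c-2+2\sum_{v:\,p_v>p_u}W_{uv}. \]
This number is even and has absolute value at most $16D$. By the first case of
(\ref{eq:pair}), $\val(\prec_x)+\sum_v\lambda_vx_v$ equals a known constant plus
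\[
2\,\bigl|\{uv\in E: x_u\ne x_v\}\bigr|
-2\sum_{c=1}^k\Bigl(\sum_{v\in Q_c}x_v-n_c\Bigr)^2 .
\]
The maximum of this expression over $x$ and $(n_1,\ldots,n_k)$ is twice the size
of a maximum cut.

It remains to check the bias. The markers and the $k$ tracks partition the
vertices, and each of these $k+1$ sets has an ordering in which every pair
contributes at least $1$. A set $X$ with $|X|\ge2(k+1)$ has at least
$|X|/(k+1)\ge2$ vertices in one of them. By monotonicity,
$g(X)\ge|X|^2/(4(k+1)^2)=\gamma M|X|^2$.
\end{proof}

Tournaments that can be partitioned into three transitive sets form a proper
hereditary class. By part (a), the running time in
Corollary~\ref{cor:hereditary} cannot be reduced to $2^{o(n)}$ unless the same is
possible for the switching game. By part (b), if Theorem~\ref{thm:main} held with
some $\alpha<\omega/3$ in place of $\omega/3$, then for every $\varepsilon>0$ we
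could solve \textsc{Max-Cut} on graphs of maximum degree $o(n)$ in time
$O(2^{(\alpha+\varepsilon)n})$, which for small $\varepsilon$ is below the bound
of \cite{Williams}.

\end{document}
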